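\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\newcommand\Cc{\mathcal{C}}
\newcommand\Dc{\mathcal{D}}
\newcommand\Ic{\mathcal{I}}
\newcommand\Jc{\mathcal{J}}
\newcommand\Cb{\mathbb{C}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\id{\mathrm{id}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\tr{\mathrm{tr}}
\newcommand\oti{\otimes}

\title{A short proof that the full centre\\ determines the Morita class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kong and Runkel showed that the full centre is a complete Morita invariant of simple non-degenerate algebras in a modular tensor category. We give a short proof which starts from the original definition of the full centre and does not pass through the Drinfeld centre. It follows the argument that identifies the centre of a ring with the natural endomorphisms of the identity functor on its modules. Modularity is used once, to invert the $s$-matrix.
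\end{abstract}

\section{Introduction and summary}\label{sec:intro}

The centre of a ring $A$ can be recovered from its modules in two steps. First, the natural endomorphisms of the abelian group underlying a module are the multiplications by elements of $A$. Second, multiplication by $x$ is $A$-linear on every module exactly if $x$ is central. In this paper we repeat these two steps for the full centre of an algebra in a modular tensor category. The result is a short proof of the main theorem of Kong and Runkel \cite{KR1}.

The full centre comes from rational conformal field theory \cite{Fj}, where it produces the bulk fields from the fields on one boundary condition. In that setting the theorem says that the bulk theory determines its category of boundary conditions.

\medskip

Let $\Cc$ be a modular tensor category, taken to be strict. Thus $\Cc$ is a semisimple $\Cb$-linear abelian ribbon category with finitely many simple objects $U_i$, $i\in\Ic$, among them $U_0=\one$, and the matrix $s_{i,j}=\tr(c_{U_i,U_j}\circ c_{U_j,U_i})$ is invertible. Here $c$ is the braiding. The dualities are
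\[
 b_U:\one\to U\oti U^\vee,\quad d_U:U^\vee\oti U\to\one,\quad
 \tilde b_U:\one\to U^\vee\oti U,\quad \tilde d_U:U\oti U^\vee\to\one .
\]
In a tensor product of morphisms, an object stands for its identity.

An algebra $(A,m,\eta)$ in $\Cc$ is \emph{simple} if it is a simple $A$-$A$-bimodule. It is \emph{non-degenerate} if $((\tau\circ m)\oti A^\vee)\circ(A\oti b_A)$ is invertible, where $\tau=d_A\circ(A^\vee\oti m)\circ(\tilde b_A\oti A)$. Algebras $A$ and $B$ are \emph{Morita equivalent} if there are bimodules $X$, $Y$ with $X\oti_BY\cong A$ and $Y\oti_AX\cong B$.

Let $\Dc=\Cc\boxtimes\tilde\Cc$, where $\tilde\Cc$ is $\Cc$ with the inverse braiding and twist. The object $R=\bigoplus_iU_i\times U_i^\vee$ is an algebra in $\Dc$, and so is $R(A)=(A\times\one)\oti R$; the products are recalled in section \ref{sec:RA}. The \emph{full centre} $Z(A)$ is the left centre of $R(A)$. This is the largest subobject $\iota:Z(A)\to R(A)$ with
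\begin{equation}\label{eq:left-centre}
 m_{R(A)}\circ c_{R(A),R(A)}\circ(\iota\oti R(A))=m_{R(A)}\circ(\iota\oti R(A)) ,
\end{equation}
and it is a subalgebra \cite{VZ,O}.

\begin{thm}[{\cite[thm.\,1.1]{KR1}}]\label{thm:main}
For simple non-degenerate algebras $A$ and $B$ in a modular tensor category, the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is Morita equivalent to $B$.
\item[(ii)] There is an algebra isomorphism $Z(A)\cong Z(B)$ in $\Dc$.
\end{enumerate}
\end{thm}

Let $T:\Dc\to\Cc$ be the functor given by the tensor product. In our proof $T(R(A))$ takes the place of the ring. Morphisms $X\to T(R(A))$ turn out to be the same as natural families of morphisms $X\oti M\to M$ in $\Cc$, where $M$ runs over the $A$-modules (lemma \ref{lem:families}). Condition \eqref{eq:left-centre} then says that the family is $A$-linear (proposition \ref{prop:main}). From this, (i)$\Rightarrow$(ii) follows with the Yoneda lemma and (ii)$\Rightarrow$(i) with Schur's lemma.

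\begin{rema}\label{rem:earlier}
(i) The proof in \cite{KR1} uses ribbon graphs. It builds an isomorphism of full centres out of a Morita bimodule. For the converse it decomposes $T(Z(A))$ into one factor for each simple module, by means of the boundary $s$-matrices of \cite{Fu1}, and then maps it onto a haploid representative of the Morita class of $B$.

\smallskip\noindent
(ii) The later proofs known to us take place in the Drinfeld centre $\mathcal Z(\Cc)$. The theorem follows from the classification of Lagrangian algebras in \cite[prop.\,4.8]{DMNO}, which rests on the Morita theory of fusion categories. Shimizu and Yadav \cite{SY} have extended this classification to finite tensor categories. The shortest route we can assemble from the literature has four parts:
\begin{enumerate}
\item[(a)] M\"uger's equivalence $\Dc\simeq\mathcal Z(\Cc)$ \cite{Mu};
\item[(b)] Davydov's theorems that, under this equivalence, $Z(A)$ has a universal property which depends only on the category of $A$-modules \cite[thms.\,5.4, 6.2, sect.\,8]{Da};
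\item[(c)] the construction of a half-braiding on the end of the internal endomorphism algebras of the modules, and the proof that it has this universal property; see \cite{DKR,Sh2,FS} and \cite[sect.\,3.4.2]{FGSW};
\item[(d)] the splitting of the underlying algebra into indecomposable factors, as in \cite[sect.\,3]{ENO} and \cite[proof of thm.\,4.1]{DN}.
\end{enumerate}
We keep (d), which takes a few lines, and replace (a)--(c) by a direct computation in $R(A)$. No second model of the full centre has to be built or compared with the first. We also need no Frobenius structure, separability or dimension formula for $Z(A)$.

\smallskip\noindent
(iii) Several ingredients are borrowed. The description of a centre by natural families, and condition \eqref{eq:compatible} below, are due to Davydov \cite{Da}; the version for arbitrary objects of $\Cc$ is in \cite[sect.\,3]{Sh2}. Corollary \ref{cor:factors} is a form of \cite[prop.\,4.3]{KR1}. Lemma \ref{lem:inversion} is the known invertibility of the Drinfeld map, or of the $S$-operator of the punctured torus \cite{Ly,BK,Sh1}, and its proof is the usual argument with an encircling loop. All of these are proved below in the form we need. What is new, as far as we know, is to apply the description by natural families to the whole of $T(R(A))$, so that the two identities \eqref{eq:two} can take the place of (b) and (c).
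\end{rema}

Section \ref{sec:prelim} fixes conventions and lists the standard facts on module categories that we quote. Section \ref{sec:acts} contains the two steps described above. The two implications of theorem \ref{thm:main} are deduced in sections \ref{sec:i-ii} and \ref{sec:ii-i}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebras and their modules}

We write $\Cc_A$ for the category of right $A$-modules $(M,\rho)$ in $\Cc$. It is a left $\Cc$-module category via $U\oti M$. We quote three facts, none of which involves centres or the braiding.

\begin{enumerate}
\item[(M1)] If $A$ is non-degenerate, then $m$ has a right inverse which is a bimodule map (\cite[lem.\,3.12]{Fu1}, \cite[lem.\,1]{Fu2}), and so $\Cc_A$ is semisimple \cite[prop.\,7.8.30]{EGNO}. It has finitely many simple objects, since each is a quotient of some $U_i\oti A$. If $A$ is also simple, then $\Cc_A$ is an indecomposable module category \cite[rem.\,5]{O}.
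\item[(M2)] $A$ and $B$ are Morita equivalent if and only if $\Cc_A\simeq\Cc_B$ as $\Cc$-module categories \cite[prop.\,7.11.1]{EGNO}.
\item[(M3)] For $M\in\Cc_A$, the functor $X\mapsto\Hom_A(X\oti M,M)$ is represented by an algebra $[M,M]$. Algebra maps $K\to[M,M]$ correspond to $A$-linear left actions of $K$ on $M$. If $\Cc_A$ is semisimple and indecomposable and $M\neq0$, then $\Cc_A\simeq\Cc_{[M,M]}$ as $\Cc$-module categories \cite[thm.\,1]{O}.
\end{enumerate}

\subsection{The functor $T$}

The functor $T:\Dc\to\Cc$ is defined by $T(V\times V')=V\oti V'$. It is a tensor functor \cite{JS}, with structure isomorphisms
\begin{equation}\label{eq:T}
 V\oti c_{Y,V'}^{-1}\oti Y':\ T(V\times V')\oti T(Y\times Y')\longrightarrow T\big((V\oti Y)\times(V'\oti Y')\big) ,
\end{equation}
which we leave implicit. Since $\Dc$ is semisimple and $T$ sends no simple object to zero, $T$ is exact and faithful.

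For $W\in\Dc$ and $U\in\Cc$ define the isomorphism $\gamma_{W,U}:TW\oti U\to U\oti TW$ by
\[
 \gamma_{V\times V',U}=(c_{V,U}\oti V')\circ(V\oti c_{U,V'}^{-1})
\]
and by additivity. It is natural in $W$ and in $U$, and it obeys
\begin{align}
 \gamma_{W,U\oti U'}&=(U\oti\gamma_{W,U'})\circ(\gamma_{W,U}\oti U'),\label{eq:g1}\\
 \gamma_{W\oti W',U}&=(\gamma_{W,U}\oti TW')\circ(TW\oti\gamma_{W',U}),\label{eq:g2}\\
 T(c_{W,W'})&=\gamma_{W,TW'}.\label{eq:g3}
\end{align}
To check this, take $W=V\times V'$ and $W'=Y\times Y'$, and say that $P$ lies above $Q$ in $c_{P,Q}^{\pm1}$. All crossings, including those from \eqref{eq:T}, respect the order of heights $V>Y>U>U'>Y'>V'$. In each identity the two sides permute the strands in the same way, and so they are the same braid.

\subsection{The algebra $R(A)$}\label{sec:RA}

The unit of $R$ is the inclusion of the summand $i=0$. The $(i,j;k)$-component of its product is
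\[
 \sum_\alpha\lambda^\alpha\times\big(\Upsilon_\alpha^\vee\circ c^{-1}_{U_j^\vee,U_i^\vee}\big) ,
\]
where $\lambda^\alpha:U_i\oti U_j\to U_k$ and $\Upsilon_\alpha:U_k\to U_i\oti U_j$ are dual bases. (The opposite crossing gives an isomorphic algebra, via the twist.) As in \cite{KR1}, a tensor product of algebras is multiplied by $(m_A\oti m_B)\circ(A\oti c_{A,B}^{-1}\oti B)$. This defines the algebra $R(A)$.

Let $A$ be any algebra in $\Cc$. We set
\[
 H=T(R(A))=\bigoplus_{i\in\Ic}A\oti U_i\oti U_i^\vee ,\qquad K=T(Z(A))\subset H ,
\]
and write $H_A$, $K_A$ if the algebra needs to be specified. Besides the product $m_H=T(m_{R(A)})$ we use the opposite product $m_H'=T(m_{R(A)}\circ c_{R(A),R(A)})$. Let $\eps:H\to A$ be the morphism with components $A\oti\tilde d_{U_i}$. It is split by the inclusion of the summand $i=0$. Parts (i) and (ii) of the next lemma express the known adjunction between $T$ and $R(\,\cdot\,)$ \cite[sect.\,2.4]{KR2}.

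\begin{lemma}\label{lem:basic}
\textup{(i)} $\eps$ is an algebra map.\\
\textup{(ii)} For $W\in\Dc$, the map $h\mapsto\eps\circ T(h)$ is a bijection $\Hom(W,R(A))\to\Hom(TW,A)$.\\
\textup{(iii)} A morphism $x:X\to H$ factors through $K$ if and only if $m_H\circ(x\oti H)=m_H'\circ(x\oti H)$.
\end{lemma}

\begin{proof}
(i) Clearly $\eps$ preserves the unit. Suppose first that $A=\one$. Since $\sum_{k,\alpha}\Upsilon_\alpha\circ\lambda^\alpha=\id_{U_i\oti U_j}$, the $(i,j)$-component of $\eps\circ m_H$ is
\[
 \tilde d_{U_i\oti U_j}\circ\big(U_i\oti c^{-1}_{U_j\oti U_j^\vee,\,U_i^\vee}\big)=\tilde d_{U_i}\oti\tilde d_{U_j} ,
\]
as required. For general $A$, \eqref{eq:g3} gives $T(c_{A\times\one,R})=c_{A,TR}$. Hence $H$ is the tensor product of the algebras $A$ and $TR$, and $\eps$ is the tensor product of $\id_A$ with the algebra map just considered.

(ii) Every $W$ is a direct sum of objects $V\times U_j^\vee$. For these the map is the duality isomorphism $\Hom(V,A\oti U_j)\cong\Hom(V\oti U_j^\vee,A)$.

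(iii) The difference of the two products of $R(A)$ corresponds by duality to a morphism $\delta:R(A)\to R(A)\oti R(A)^\vee$, and \eqref{eq:left-centre} says that $Z(A)=\ker\delta$. As $T$ is an exact tensor functor, $K=\ker T(\delta)$, and $T(\delta)$ corresponds by duality to $m_H-m_H'$.
\end{proof}

\section{The full centre acts on modules}\label{sec:acts}

In this section $A$ is an arbitrary algebra in $\Cc$. For $U\in\Cc$ and $(M,\rho)\in\Cc_A$ put
\[
 \sigma_U=(U\oti\eps)\circ\gamma_{R(A),U}:H\oti U\to U\oti A ,\qquad
 a_M=\rho\circ\sigma_M:H\oti M\to M .
\]
The morphism $\sigma_U$ is natural in $U$ and is a split epimorphism. For $x:X\to H$ we abbreviate $\sigma_U(x)=\sigma_U\circ(x\oti U)$ and $a_M(x)=a_M\circ(x\oti M)$.

\subsection{Natural families}

The following lemma is the only place where modularity is used.

\begin{lemma}\label{lem:inversion}
The map $x\mapsto(\sigma_{U_i}(x))_{i\in\Ic}$ is a bijection
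\[
 \Hom(X,H)\longrightarrow\bigoplus_{i\in\Ic}\Hom(X\oti U_i,U_i\oti A) .
\]
\end{lemma}

\begin{proof}
By duality and the braiding, the two spaces have the same finite dimension. It is therefore enough to prove injectivity.

Let $\omega_{V,U}=(c_{U,V}\circ c_{V,U})^{-1}$, and let $\tr_U$ be the partial trace over a rightmost factor $U$. Then $\tr_{U_i}(\omega_{U_j,U_i})$ is the scalar $s_{i,\bar\jmath}/\dim(U_j)$, where $U_{\bar\jmath}\cong U_j^\vee$. Since $s$ is invertible, there are numbers $t_i$ with $\sum_it_i\,s_{i,j}=\delta_{j,0}$. The endomorphism $P_V=\sum_it_i\,\tr_{U_i}(\omega_{V,U_i})$ is natural in $V$, is the identity on $\one$, and vanishes on the other simple objects. In particular,
\begin{equation}\label{eq:P}
 P_{U_j^\vee\oti U_k}=\delta_{j,k}\,\dim(U_k)^{-1}\,\tilde b_{U_k}\circ d_{U_k} .
\end{equation}

Let $x$ have components $x_j:X\to A\oti U_j\oti U_j^\vee$. We wind a strand $U$ around both $U_j^\vee$ and an extra strand $V$, setting
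\[
 F_{V,U}=\sum_j(A\oti\tilde d_{U_j}\oti V\oti U)\circ(A\oti U_j\oti\omega_{U_j^\vee\oti V,\,U})\circ(x_j\oti V\oti U) .
\]
The hexagon identities give
\begin{align*}
 \gamma_{Y\times Y',U}&=c_{Y\oti Y',U}\circ(Y\oti\omega_{Y',U}),\\
 \omega_{Y'\oti V,U}&=(Y'\oti c_{V,U}^{-1})\circ(\omega_{Y',U}\oti V)\circ(Y'\oti c_{U,V}^{-1}),
\end{align*}
and these imply, respectively,
\[
 \sigma_U(x)=c_{A,U}\circ F_{\one,U},\qquad
 F_{V,U}=(A\oti c_{V,U}^{-1})\circ(F_{\one,U}\oti V)\circ(X\oti c_{U,V}^{-1}) .
\]
So if all $\sigma_{U_i}(x)$ vanish, then so do all $F_{U_k,U_i}$. By \eqref{eq:P} and the zig-zag identity,
\[
 0=\sum_it_i\,\tr_{U_i}(F_{U_k,U_i})=\dim(U_k)^{-1}\,(A\oti U_k\oti d_{U_k})\circ(x_k\oti U_k) .
\]
By duality, $x_k=0$ for every $k$.
\end{proof}

\begin{defn}
A \emph{natural family} on $X\in\Cc$ is a collection of morphisms $\varphi_M:X\oti M\to M$ in $\Cc$, one for each $M\in\Cc_A$, such that $f\circ\varphi_M=\varphi_N\circ(X\oti f)$ for all module maps $f:M\to N$. It is \emph{$A$-linear} if every $\varphi_M$ is itself a module map.
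\end{defn}

\begin{lemma}\label{lem:families}
The map $x\mapsto a(x)=(a_M(x))_M$ is a bijection from $\Hom(X,H)$ to the natural families on $X$. Moreover,
\begin{equation}\label{eq:recover}
 \sigma_U(x)=a_{U\oti A}(x)\circ(X\oti U\oti\eta) .
\end{equation}
\end{lemma}

\begin{proof}
As $\Cc$ is semisimple, lemma \ref{lem:inversion} says that $x\mapsto\sigma(x)$ is a bijection onto the collections $\xi_U:X\oti U\to U\oti A$ which are natural in $U\in\Cc$. These correspond to natural families by
\[
 \varphi_M=\rho\circ\xi_M,\qquad \xi_U=\varphi_{U\oti A}\circ(X\oti U\oti\eta) .
\]
The two assignments are inverse to each other, by naturality of $\xi$ for $U\oti\eta:U\to U\oti A$ and naturality of $\varphi$ for the module map $\rho:M\oti A\to M$.
\end{proof}

\subsection{The left centre consists of the $A$-linear families}

\begin{prop}\label{prop:main}
\textup{(i)} The map $x\mapsto a(x)$ is a bijection from $\Hom(X,K)$ to the $A$-linear natural families on $X$.\\
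\textup{(ii)} The restriction of $a_M$ to $K\oti M$ is an $A$-linear left action of the algebra $K$ on $M$.
\end{prop}

\begin{proof}
We claim that for every module $(M,\rho)$,
\begin{equation}\label{eq:two}
\begin{aligned}
 a_M(m_H)&=\rho\circ(a_M\oti A)\circ(H\oti\sigma_M),\\
 a_M(m_H')&=a_M\circ(H\oti\rho)\circ(H\oti\sigma_M).
\end{aligned}
\end{equation}
For a ring these read $v(xy)=(vx)y$ and $v(yx)=(vy)x$, with $v\in M$.

Write $\gamma_U=\gamma_{R(A),U}$. By lemma \ref{lem:basic}\,(i), \eqref{eq:g3} and naturality of $\gamma_U$ in $U$,
\[
 \eps\circ m_H=m\circ(\eps\oti\eps),\qquad
 \eps\circ m_H'=m\circ(\eps\oti\eps)\circ\gamma_H=m\circ\sigma_A\circ(H\oti\eps) .
\]
Let $n$ be $m_H$ or $m_H'$. Since $n$ is the image under $T$ of a morphism of $\Dc$, naturality of $\gamma$ in its first argument and \eqref{eq:g2} give
\[
 \sigma_M(n)=\big(M\oti(\eps\circ n)\big)\circ(\gamma_M\oti H)\circ(H\oti\gamma_M) .
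\]
Substituting the two expressions for $\eps\circ n$, and using \eqref{eq:g1} for the second, we find
\begin{align*}
 \sigma_M(m_H)&=(M\oti m)\circ(\sigma_M\oti A)\circ(H\oti\sigma_M),\\
 \sigma_M(m_H')&=(M\oti m)\circ\sigma_{M\oti A}\circ(H\oti\sigma_M).
\end{align*}
Now compose with $\rho$. The identities $\rho\circ(M\oti m)=\rho\circ(\rho\oti A)$ and $(\rho\oti A)\circ\sigma_{M\oti A}=\sigma_M\circ(H\oti\rho)$ yield \eqref{eq:two}.

(i) By lemmas \ref{lem:basic}\,(iii) and \ref{lem:families}, $x:X\to H$ factors through $K$ if and only if $m_H\circ(x\oti H)$ and $m_H'\circ(x\oti H)$ give the same natural family. By \eqref{eq:two} this means that for all $M$,
\[
 \rho\circ(a_M(x)\oti A)\circ(X\oti\sigma_M)=a_M(x)\circ(X\oti\rho)\circ(X\oti\sigma_M) .
\]
The split epimorphism $X\oti\sigma_M$ can be cancelled. What remains says that $a_M(x)$ is a module map.

(ii) $A$-linearity is part (i) for $x=\id_K$. On $K\oti K$ we have $m_H=m_H'$, and the second line of \eqref{eq:two} equals $a_M\circ(H\oti a_M)$. This proves associativity. Finally, the unit $\eta_H$ comes from $\Dc$ and $\eps\circ\eta_H=\eta$, so $a_M(\eta_H)=\rho\circ(M\oti\eta)=\id_M$.
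\end{proof}

\section{Morita equivalent algebras have isomorphic full centres}\label{sec:i-ii}

Proposition \ref{prop:main} describes $K$ in terms of the module category $\Cc_A$. To return from $\Cc$ to $\Dc$ we need to recognise the morphisms in the image of $T$.

\begin{lemma}\label{lem:lift}
Let $W\in\Dc$. A morphism $x:TW\to H$ is of the form $T(h)$ if and only if
\begin{equation}\label{eq:compatible}
 a_{U\oti M}(x)=(U\oti a_M(x))\circ(\gamma_{W,U}\oti M)\qquad\text{for all }U\in\Cc,\ M\in\Cc_A .
\end{equation}
\end{lemma}

\begin{proof}
If $x=T(h)$, then naturality of $\gamma$ gives
\begin{equation}\label{eq:sigma-lift}
 \sigma_U(x)=\big(U\oti(\eps\circ x)\big)\circ\gamma_{W,U} ,
\end{equation}
and \eqref{eq:compatible} follows from \eqref{eq:g1}. Conversely, suppose that \eqref{eq:compatible} holds. Take $M=A$ and insert the unit. By \eqref{eq:recover} and $\sigma_\one=\eps$, the result is \eqref{eq:sigma-lift}. By lemma \ref{lem:basic}\,(ii) there is an $h$ with $\eps\circ T(h)=\eps\circ x$. Both $x$ and $T(h)$ obey \eqref{eq:sigma-lift}, so they are equal by lemma \ref{lem:inversion}.
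\end{proof}

\begin{proof}[Proof of (i)\,$\Rightarrow$\,(ii) in theorem \ref{thm:main}]
By (M2) there is an equivalence of module categories $G:\Cc_A\to\Cc_B$. It carries $A$-linear natural families on $X$ bijectively to $B$-linear ones, naturally in $X$. By proposition \ref{prop:main}\,(i) and the Yoneda lemma, there is an isomorphism $\psi:K_A\to K_B$ such that $a(\psi)$ is the image under $G$ of the action of $K_A$.

Since $G$ is a module functor, $a(\psi)$ is again an action of $K_A$. By proposition \ref{prop:main}\,(ii), the morphisms $\psi\circ m_{K_A}$ and $m_{K_B}\circ(\psi\oti\psi)$ therefore give the same family, and so do $\psi\circ\eta_{K_A}$ and $\eta_{K_B}$. Hence $\psi$ is an algebra map.

The action of $K_A$ is the family $a(T(\iota))$, so it obeys \eqref{eq:compatible} with $W=Z(A)$. The module functor $G$ preserves this condition. By lemma \ref{lem:lift}, the composite of $\psi$ with $K_B\subset H_B$ equals $T(h)$ for some $h:Z(A)\to R(B)$. As $T$ is an exact faithful tensor functor and $\psi$ is an algebra isomorphism onto $T(Z(B))$, the morphism $h$ is an algebra isomorphism onto $Z(B)$.
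\end{proof}

\section{Algebras with isomorphic full centres are Morita equivalent}\label{sec:ii-i}

\newtheorem{cor}[thm]{Corollary}
\begin{cor}\label{cor:factors}
Let $A$ be non-degenerate, and let $M_\kappa$, $\kappa\in\Jc$, represent the simple objects of $\Cc_A$. Then $K_A\cong\prod_{\kappa\in\Jc}[M_\kappa,M_\kappa]$ as algebras.
\end{cor}

\begin{proof}
By proposition \ref{prop:main}\,(ii) and (M3), the actions on the $M_\kappa$ define an algebra map from $K_A$ to this product. By (M1), $\Cc_A$ is semisimple, so an $A$-linear natural family on $X$ is the same as an element of $\prod_\kappa\Hom_A(X\oti M_\kappa,M_\kappa)$. Proposition \ref{prop:main}\,(i) thus says that our map induces a bijection on $\Hom(X,-)$ for every $X$. Hence it is an isomorphism.
\end{proof}

\begin{proof}[Proof of (ii)\,$\Rightarrow$\,(i) in theorem \ref{thm:main}]
By Schur's lemma, $\Hom(\one,[M_\kappa,M_\kappa])=\Cb$. So $\Hom(\one,K_A)$ is the $\Cb$-algebra $\Cb^{\Jc}$, and the factors $[M_\kappa,M_\kappa]$ of $K_A$ are the images of multiplication by its primitive idempotents. The same holds for $B$.

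Applying $T$ to an algebra isomorphism $Z(A)\to Z(B)$ gives an algebra isomorphism $K_A\to K_B$. This matches the primitive idempotents, and therefore the factors. Thus $[M,M]\cong[N,N]$ as algebras, for some simple $A$-module $M$ and some simple $B$-module $N$. Since $A$ and $B$ are simple, (M1) and (M3) give equivalences of module categories
\[
 \Cc_A\simeq\Cc_{[M,M]}\simeq\Cc_{[N,N]}\simeq\Cc_B .
\]
By (M2), $A$ and $B$ are Morita equivalent.
\end{proof}

\begin{rema}
(i) Sections \ref{sec:acts} and \ref{sec:i-ii} apply to arbitrary algebras. In the present section, non-degeneracy and simplicity serve only to make $\Cc_A$ and $\Cc_B$ semisimple and indecomposable, and an algebra isomorphism $T(Z(A))\cong T(Z(B))$ in $\Cc$ is already enough.

\smallskip\noindent
(ii) The use of modularity in lemma \ref{lem:inversion} cannot be avoided. Take for $\Cc$ the symmetric category of representations of $\mathbb Z_2\times\mathbb Z_2$, and let $A=\mathrm{Mat}_2(\Cb)$, with the group acting by conjugation with the Pauli matrices. The left centre of $R(A)$ is then $R$, as it is for the algebra $\one$. But $A$ has one simple module, whereas $\one$ has four.
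\end{rema}

\begin{thebibliography}{DMNO}

\bibitem[BK]{BK} B.~Bakalov and A.~Kirillov, \emph{Lectures on Tensor Categories and Modular Functors}, American Mathematical Society, 2001.

\bibitem[Da]{Da} A.~Davydov, \emph{Centre of an algebra}, Adv.\ Math.\ {\bf 225} (2010) 319--348 [arXiv:0908.1250].

\bibitem[DKR]{DKR} A.~Davydov, L.~Kong and I.~Runkel, \emph{Functoriality of the center of an algebra}, Adv.\ Math.\ {\bf 285} (2015) 811--876.

\bibitem[DMNO]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J.\ reine angew.\ Math.\ {\bf 677} (2013) 135--177 [arXiv:1009.2117].

\bibitem[DN]{DN} A.~Davydov and D.~Nikshych, \emph{The Picard crossed module of a braided tensor category}, Algebra Number Theory {\bf 7} (2013) 1365--1403.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor Categories}, American Mathematical Society, 2015.

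\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv.\ Math.\ {\bf 226} (2011) 176--205.

\bibitem[FGSW]{FGSW} M.~Faitg, A.M.~Gainutdinov, C.~Schweigert and J.-O.~Willprecht, \emph{Deformations of mixed associators in module categories}, arXiv:2604.00837.

\bibitem[Fj]{Fj} J.~Fjelstad, J.~Fuchs, I.~Runkel and C.~Schweigert, \emph{Uniqueness of open/closed rational CFT with given algebra of open states}, hep-th/0612306.

\bibitem[FS]{FS} J.~Fuchs and C.~Schweigert, \emph{Internal natural transformations and Frobenius algebras in the Drinfeld center}, arXiv:2008.04199.

\bibitem[Fu1]{Fu1} J.~Fuchs, I.~Runkel and C.~Schweigert, \emph{TFT construction of RCFT correlators.\ I: Partition functions}, Nucl.\ Phys.\ B {\bf 646} (2002) 353--497 [hep-th/0204148].

\bibitem[Fu2]{Fu2} J.~Fuchs, I.~Runkel and C.~Schweigert, \emph{The fusion algebra of bimodule categories}, Appl.\ Cat.\ Str.\ {\bf 16} (2008) 123--140 [math.CT/0701223].

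\bibitem[JS]{JS} A.~Joyal and R.~Street, \emph{Braided tensor categories}, Adv.\ Math.\ {\bf 102} (1993) 20--78.

\bibitem[KR1]{KR1} L.~Kong and I.~Runkel, \emph{Morita classes of algebras in modular tensor categories}, Adv.\ Math.\ {\bf 219} (2008) 1548--1576 [arXiv:0708.1897].

\bibitem[KR2]{KR2} L.~Kong and I.~Runkel, \emph{Cardy algebras and sewing constraints, I}, Commun.\ Math.\ Phys.\ {\bf 292} (2009) 871--912 [arXiv:0807.3356].

\bibitem[Ly]{Ly} V.~Lyubashenko, \emph{Modular transformations for tensor categories}, J.\ Pure Appl.\ Alg.\ {\bf 98} (1995) 279--327.

\bibitem[M\"u]{Mu} M.~M\"uger, \emph{From subfactors to categories and topology II. The quantum double of tensor categories and subfactors}, J.\ Pure Appl.\ Alg.\ {\bf 180} (2003) 159--219 [math.CT/0111205].

\bibitem[O]{O} V.~Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform.\ Groups {\bf 8} (2003) 177--206; numbering as in math.QA/0111139.

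\bibitem[Sh1]{Sh1} K.~Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv.\ Math.\ {\bf 355} (2019) 106778.

\bibitem[Sh2]{Sh2} K.~Shimizu, \emph{Further results on the structure of (co)ends in finite tensor categories}, arXiv:1801.02493.

\bibitem[SY]{SY} K.~Shimizu and H.~Yadav, \emph{Lagrangian algebras and Brauer--Picard groupoids of finite tensor categories}, arXiv:2611.40776.

\bibitem[VZ]{VZ} F.~Van Oystaeyen and Y.H.~Zhang, \emph{The Brauer group of a braided monoidal category}, J.\ Algebra {\bf 202} (1998) 96--128.

\end{thebibliography}
\end{document}
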